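\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\LR}{\mathrm{LR}}
\newcommand{\sk}{/\!\!/}

\title{A discrete series of positive deformations of Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schur functions and stable Grothendieck polynomials have nonnegative structure constants for both the product and the coproduct. We show that they are the two ends of an infinite sequence of inequivalent bases $G^{[m]}$, $m=1,2,\ldots,\infty$, with this property. We prove one Littlewood--Richardson rule for the products and coproducts of all of them. Conversely, we show that positivity forces discreteness. Up to a change of variables, any positive deformation of the Schur basis other than the two classical ones is determined by a pair of integers. The bases $G^{[m]}$ are exactly those for which multiplication by a full column shifts the partition.
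\end{abstract}

\maketitle

\section{Introduction}

The stable Grothendieck polynomials of Fomin and Kirillov \cite{fk} represent Schubert classes in the K-theory of Grassmannians. With signs removed, they are given by
$$
G_\lambda(x_1,\ldots,x_n)=\frac{\det\big[x_j^{\lambda_i+n-i}(1+x_j)^{i-1}\big]_{1\le i,j\le n}}{\prod_{i<j}(x_i-x_j)}.
$$
Buch \cite{buch} proved that their products and coproducts are finite sums with nonnegative integer coefficients. The leading coefficients are the Littlewood--Richardson numbers.

Yeliussizov \cite{yel} introduced the canonical functions $G^{(\alpha,\beta)}_\lambda$ and asked for a characterization that would justify the word canonical. These functions come from $G_\lambda$ by a substitution of variables, so their structure constants are Buch's up to scaling. The refinements in \cite{cp,hjkss} have infinitely many parameters and different structure constants, but positivity is lost in general.

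Positivity is known to be a strong constraint. Together with self-adjointness, it characterizes the Hopf algebra of Schur functions \cite{zel}. It also determines the quantum Schubert basis of a Grassmannian \cite{bw}. We ask whether it determines K-theory. Let $\hat\Lambda$ be the ring of symmetric power series over $\mathbb R$.

\begin{definition}\label{def}
A family $F=\{F_\lambda\}$ in $\hat\Lambda$ with $F_\varnothing=1$ is a \emph{deformation} of the Schur basis if
\begin{itemize}
\item[(D1)] $F_\lambda-s_\lambda$ is a (possibly infinite) combination of the $s_\nu$ with $\nu\supsetneq\lambda$;
\item[(D2)] $F_\nu(x,y)=\sum_{\lambda,\mu}d^\nu_{\lambda\mu}F_\lambda(x)F_\mu(y)$, where $d^\nu_{\lambda\mu}=0$ unless $\lambda\subseteq\nu$.
\end{itemize}
Write $F_\lambda F_\mu=\sum_\nu c^\nu_{\lambda\mu}F_\nu$. The deformation is \emph{positive} if all $c^\nu_{\lambda\mu}\ge0$ and all $d^\nu_{\lambda\mu}\ge0$.
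\end{definition}

Two operations preserve positive deformations. A \emph{substitution} $x_i\mapsto\phi(x_i)$, with $\phi(x)=x+O(x^2)$, leaves the structure constants unchanged. A \emph{rescaling} $F_\lambda\mapsto t^{-|\lambda|}F_\lambda(tx)$, with $t>0$, multiplies them by powers of $t$. Deformations related by these operations are \emph{equivalent}. For example, $G^{(\alpha,\beta)}$ is equivalent to $G$ if $\alpha+\beta>0$, and to the Schur basis if $\alpha+\beta=0$.

\begin{question}
What are the positive deformations of the Schur basis, up to equivalence?
\end{question}

Our first result is that there are infinitely many. For $m\in\{1,2,\ldots,\infty\}$ define the \emph{periodic Grothendieck polynomials}
\begin{equation}\label{bialt}
G^{[m]}_\lambda(x_1,\ldots,x_n)=\frac{\det\big[x_j^{\lambda_i+n-i}(1+x_j)^{i-1-\lfloor (i-1)/m\rfloor}\big]_{1\le i,j\le n}}{\prod_{i<j}(x_i-x_j)}.
\end{equation}
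Thus $G^{[1]}_\lambda=s_\lambda$ and $G^{[\infty]}_\lambda=G_\lambda$.

\begin{theorem}\label{main1}
For every $m$, the family $G^{[m]}$ is a positive deformation. Its products and coproducts are finite sums, and their coefficients count the lattice tableaux of Definition \ref{lattice}. The families $G^{[m]}$ are pairwise inequivalent.
\end{theorem}

The functions \eqref{bialt} are specializations of the refined Grothendieck polynomials of \cite{cp,hjkss}. The new content of Theorem \ref{main1} is the positivity, and the rule, for $1<m<\infty$.

For the converse, say that a box has \emph{position} $(a,b)$ if there are $a$ rows above it and $b$ columns to its left. We will see that in any deformation the coefficient of $s_{\lambda+x}$ in $F_\lambda$ depends only on the added box $x$. We call it the \emph{weight} $\theta(x)$.

\begin{theorem}\label{main2}
A deformation is determined by its weights, up to a substitution. Every positive deformation is equivalent to the Schur basis, to $G$, or to a deformation with weights
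$$
\theta(a,b)=a-\max\{k\ge0:\ a\ge km,\ b\ge km'\}
$$
for a unique pair of integers $m,m'\ge0$ with $m+m'\ge2$.
\end{theorem}

We call $(m,m')$ the \emph{type}. In particular there are only countably many positive deformations up to equivalence. For $1<m<\infty$, the family $G^{[m]}$ has type $(m,0)$, and the conjugate family $\{\omega G^{[m]}_{\lambda'}\}$ has type $(0,m)$.

We do not decide which types with $mm'>1$ occur, so the general classification is incomplete in that respect (see Section \ref{final}). It is complete under either of two standard properties of Schubert calculus.

\begin{corollary}\label{cor}
Let $F$ be a deformation.
\begin{itemize}
\item[(i)] $F$ is positive and satisfies $F_{(1^n)}F_\lambda=F_{\lambda+(1^n)}$ in $n$ variables, for all $n\ge\ell(\lambda)$, if and only if it is equivalent to some $G^{[m]}$, $1\le m\le\infty$.
\item[(ii)] Suppose $F$ satisfies Poincar\'e duality: for every rectangle $R$, the constant $c^R_{\lambda\mu}$ is $1$ if $\lambda,\mu$ are complementary in $R$, and $0$ otherwise. Then $F$ is obtained from some $G^{(\alpha,\beta)}$ by a substitution.
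\end{itemize}
\end{corollary}

In Section \ref{tab} we describe $G^{[m]}_\lambda$ by set-valued tableaux. In Section \ref{rule} we prove the Littlewood--Richardson rule. The proof cancels terms in an alternant, as Stembridge \cite{stem} did for Schur functions and Ikeda and Shimazaki \cite{is} did for $G_\lambda$. The new ingredient is a reading order that delays an entry according to the residues modulo $m$ of its value and its row. Sections \ref{rig} and \ref{class} prove Theorem \ref{main2} and Corollary \ref{cor}.

\section{Preliminaries}

We follow \cite{mac} for symmetric functions. The ring $\Lambda$ of symmetric functions over $\mathbb R$ carries the Hall inner product and the involution $\omega$. The adjoint of multiplication by $g$ is $g^\perp$. The Littlewood--Richardson numbers are $\LR^\nu_{\lambda\mu}=\langle s_\lambda s_\mu,s_\nu\rangle$.

The parts and rows of a partition are numbered from $1$, while positions of boxes start at $(0,0)$. We identify a box with its position, and we add and compare positions coordinatewise. The \emph{content} of $(a,b)$ is $b-a$. We write $\lambda\pm x$ for $\lambda$ with the box $x$ added or removed, and $[P]\in\{0,1\}$ for the truth value of a statement $P$.

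Let $I_\lambda$ be the space of all combinations of the $s_\nu$ with $\nu\supseteq\lambda$. It is an ideal. If $\varphi_1,\ldots,\varphi_n$ are power series with constant term $1$, expanding the rows gives
\begin{equation}\label{tri}
\frac{\det[x_j^{\lambda_i+n-i}\varphi_i(x_j)]}{\prod_{i<j}(x_i-x_j)}=s_\lambda+\sum_i\varphi_i'(0)\,s_{\lambda+(\text{box in row }i)}+\cdots\ \in I_\lambda,
\end{equation}
where the sum is over the rows with an addable box.

Apply \eqref{tri} to the numerator and the denominator of the bi-alternant for $s_\lambda(\phi(x))$. It follows that substitutions preserve (D1), and that for $\phi(x)=x+\epsilon x^2+\cdots$ we have
\begin{equation}\label{content}
s_\lambda(\phi(x))=s_\lambda+\epsilon\sum_{y\text{ addable}}\operatorname{content}(y)\,s_{\lambda+y}+\cdots.
\end{equation}

\section{The periodic Grothendieck polynomials}\label{tab}

Fix $m$. For $k\in\mathbb Z$ put
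$$
w(k)=k-\lfloor k/m\rfloor,\qquad b_k=w(k)-w(k-1)\in\{0,1\},
$$
with $w(k)=k$ if $m=\infty$. The property of $w$ that drives everything is
\begin{equation}\label{key}
w(j+k)\le w(j)+w(k)\le w(j+k+1)\qquad(j,k\in\mathbb Z).
\end{equation}
The first inequality is superadditivity of the floor. The second holds because two remainders modulo $m$ have sum at most $2m-2$.

\begin{definition}
Let $\kappa\subseteq\mu$. A \emph{tableau} $T$ of shape $\mu\sk\kappa$ consists of
\begin{itemize}
\item[(1)] partitions $\kappa=\kappa^0\subseteq\kappa^1\subseteq\cdots$, eventually equal to $\mu$, such that each $\kappa^i/\kappa^{i-1}$ is a horizontal strip;
\item[(2)] numbers $\varepsilon_{i,r}\in\{0,1\}$ for $i,r\ge1$, almost all zero, where $\varepsilon_{i,r}=1$ is allowed only if $b_r=1$ and $\kappa^{i-1}_r>\kappa^i_{r+1}$.
\end{itemize}
Each box of $\kappa^i/\kappa^{i-1}$ holds a \emph{main entry} $i$. If $\varepsilon_{i,r}=1$, the last box in row $r$ of $\kappa^{i-1}$ holds an \emph{extra entry} $i$. Let $\wt(T)_i$ be the number of entries $i$ of both kinds, and put
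$$
G^{[m]}_{\mu\sk\kappa}=\sum_Tx^{\wt(T)}.
$$
\end{definition}

For $\kappa=\varnothing$ these are Buch's set-valued tableaux in which the rows $m,2m,3m,\ldots$ contain only singletons. For now we define $G^{[m]}_\mu:=G^{[m]}_{\mu\sk\varnothing}$; formula \eqref{bialt} will come out of Section \ref{rule}.

\subsection{Two consecutive letters}
Fix $i$, and fix all the data of a tableau except $\kappa^i$, the $\varepsilon_{i,r}$ and the $\varepsilon_{i+1,r}$. Put
$$
X=x_i,\quad Y=x_{i+1},\quad\sigma=\kappa^{i-1},\quad\tau=\kappa^{i+1},\quad k_r=\kappa^i_r,\quad\sigma_0=\infty.
$$
The free data split into independent \emph{blocks} $(k_r,\varepsilon_{i+1,r},\varepsilon_{i,r-1})$, $r\ge1$, where $\varepsilon_{i,0}=0$. The constraints on block $r$ are as follows:
\begin{itemize}
\item[-] $\max(\sigma_r,\tau_{r+1})\le k_r\le\min(\sigma_{r-1},\tau_r)$;
\item[-] $\varepsilon_{i+1,r}=1$ requires $b_r=1$ and $k_r>\tau_{r+1}$;
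\item[-] $\varepsilon_{i,r-1}=1$ requires $r\ge2$, $b_{r-1}=1$ and $k_r<\sigma_{r-1}$.
\end{itemize}
The block contributes the monomial $X^{k_r-\sigma_r+\varepsilon_{i,r-1}}Y^{\tau_r-k_r+\varepsilon_{i+1,r}}$. Set $o_0=g_0=u_0=0$, and for $r\ge1$ set
$$
o_r=\max(0,\tau_{r+1}-\sigma_r),\qquad g_r=b_r\,[\sigma_r>\tau_{r+1}],\qquad u_r=b_r-g_r.
$$
In this section and the next, $h_t$ means $h_t(X,Y)$, which is zero for $t<0$.

\begin{lemma}\label{blocks}
For $s\ge0$, the generating function of the blocks $r>s$ is $Y^{o_s}(1+X)^{g_s}$ times a polynomial symmetric in $X,Y$.
\end{lemma}

\begin{proof}
Write $k_r=\sigma_r+o_r+j$, so that $j$ runs over an interval $0\le j\le t$. The generating function of block $r$ is $X^{o_r}(1+Y)^{g_r}\,Y^{o_{r-1}}(1+X)^{g_{r-1}}$ times
\begin{multline}\label{blocksum}
\sum_{j=0}^tX^jY^{t-j}(1+Y)^{u_r[j>0]}(1+X)^{u_{r-1}[j<t]}\\
=h_t+(u_r+u_{r-1})XYh_{t-1}+u_ru_{r-1}(XY)^2h_{t-2}.
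\end{multline}
This sum is symmetric. In the product over $r>s$, the remaining factors pair into powers of $XY$ and of $(1+X)(1+Y)$, apart from $Y^{o_s}(1+X)^{g_s}$.
\end{proof}

The case $s=0$ shows that $G^{[m]}_{\mu\sk\kappa}$ is symmetric. Cutting the chain $\kappa^0\subseteq\kappa^1\subseteq\cdots$ into two parts then gives the branching formula
\begin{equation}\label{branch}
G^{[m]}_\mu(x,y)=\sum_{\kappa\subseteq\mu}G^{[m]}_\kappa(x)\,G^{[m]}_{\mu\sk\kappa}(y).
\end{equation}

\section{The Littlewood--Richardson rule}\label{rule}

\subsection{Early and late entries}
Define
\begin{align*}
e(i,r)&=w(i-1)-w(i-r-1)-w(r-1),\\
l(i,r)&=w(i-r-1)+w(r)-w(i-1).
\end{align*}
Both are nonnegative by \eqref{key}. We have $l(i,0)=l(i,i-1)=0$, and
\begin{align}
e(i,r)+l(i,r)&=b_r,\label{id1}\\
e(i+1,r)+l(i,r-1)&=b_i,\label{id2}\\
e(i+1,r)+l(i+1,r-1)&=b_{i-r+1}.\label{id3}
\end{align}
By \eqref{id1}, an extra entry $i$ in row $r$ is either \emph{early}, meaning $e(i,r)=1$, or \emph{late}, meaning $l(i,r)=1$. For finite $m$ it is late exactly when $(i-1\bmod m)<(r\bmod m)$. For $m=\infty$ it is never late.

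\begin{definition}\label{lattice}
The \emph{level} of an entry in row $r$ is $r+1$ if it is a late extra entry, and $r$ otherwise. Let $N_i(s)$ be the number of entries $i$ of level at most $s$. A tableau is \emph{$\lambda$-lattice} if
\begin{equation}\label{lat}
\lambda_{i+1}+N_{i+1}(s)\le\lambda_i+N_i(s-1)\qquad\text{for all }i,s\ge1.
\end{equation}
\end{definition}

Taking $s$ large shows that $\lambda+\wt(T)$ is then a partition.

\begin{theorem}\label{lr}
For all partitions $\lambda$ and $\kappa\subseteq\mu$,
$$
G^{[m]}_\lambda\,G^{[m]}_{\mu\sk\kappa}=\sum_TG^{[m]}_{\lambda+\wt(T)},
$$
where $T$ runs over the finite set of $\lambda$-lattice tableaux of shape $\mu\sk\kappa$. Consequently, for the family $G^{[m]}$:
\begin{itemize}
\item[(i)] $c^\nu_{\lambda\mu}$ counts the $\lambda$-lattice tableaux of shape $\mu\sk\varnothing$ with $\wt(T)=\nu-\lambda$;
\item[(ii)] $d^\nu_{\lambda\mu}$ counts the $\varnothing$-lattice tableaux of shape $\nu\sk\lambda$ with $\wt(T)=\mu$.
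\end{itemize}
\end{theorem}

\begin{example}
Let $m=2$ and $\lambda=\mu=(1)$. A tableau is a nonempty set whose least element is the main entry, and the odd extra entries are late. The lattice tableaux are $\{1\}$, $\{2\}$, $\{1,2\}$, $\{2,3\}$ and $\{1,2,3\}$. Hence
$$
G^{[2]}_1G^{[2]}_1=G^{[2]}_2+G^{[2]}_{11}+G^{[2]}_{21}+G^{[2]}_{111}+G^{[2]}_{211}.
$$
Only the first three tableaux are lattice for $m=\infty$, and only the first two exist for $m=1$.
\end{example}

\subsection{Cancellation}
Fix $n\ge\ell(\lambda)$. For $\nu\in\mathbb Z_{\ge0}^n$ put
$$
M_\nu=\prod_{i=1}^nx_i^{\nu_i+n-i}(1+x_i)^{w(i-1)},
$$
and let $D_\nu$ be the antisymmetrization of $M_\nu$. For a partition $\nu$ this is the numerator in \eqref{bialt}.

\begin{proposition}\label{cancel}
We have $D_\lambda\cdot G^{[m]}_{\mu\sk\kappa}(x_1,\ldots,x_n)=\sum_TD_{\lambda+\wt(T)}$, summed over the $\lambda$-lattice tableaux of shape $\mu\sk\kappa$ with entries at most $n$.
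\end{proposition}

\begin{proof}
Since $G^{[m]}_{\mu\sk\kappa}$ is symmetric, the left side is the same sum taken over all tableaux with entries at most $n$. We divide the non-lattice tableaux into classes. For each class we show that $\sum_TM_{\lambda+\wt(T)}$ is symmetric in two of the variables, so that its antisymmetrization vanishes.

\emph{The classes.} Given a non-lattice tableau, let $s$ be least such that \eqref{lat} fails for some $i$, and take the largest such $i$. Use the block notation for this $i$.

Allow the blocks $r\ge s$ to vary, with one exception: $\varepsilon_{i,s-1}$ varies only if $l(i,s-1)=1$, and otherwise keeps its value. Every entry that changes is an $i$ or an $i+1$ of level at least $s$. So the inequalities \eqref{lat} with a smaller $s$ are unaffected, and so are those with the same $s$ and a larger $i$. The class consists of the resulting tableaux that still violate \eqref{lat} at $(i,s)$. These classes partition the non-lattice tableaux.

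The following numbers are constant on a class:
$$
P=\lambda_i+N_i(s-1),\qquad Q=\lambda_{i+1}+\#\{\text{entries $i+1$ in rows}<s\},\qquad K=Q-P+\tau_s-1.
$$
Put $k=k_s$, $\varepsilon=\varepsilon_{i+1,s}$ and $e=e(i+1,s)$. The violation reads $Q+\tau_s-k+e\varepsilon>P$, that is,
\begin{equation}\label{viol}
k\le K+e\varepsilon.
\end{equation}
The blocks $r>s$ are therefore unrestricted.

Let $\zeta$ and $\eta$ be the numbers of early and late extra entries $i$ in row $s-1$. Let $\xi$ be the number of late extra entries $i+1$ in that row. All three are $0$ or $1$, and they are $0$ if $s=1$. The numbers $\zeta$ and $\xi$ are constant on the class.

\emph{The range of $k$.} We claim that
\begin{equation}\label{range}
K+e\le\tau_s,\qquad K+1\le\sigma_{s-1}-\zeta.
\end{equation}
For $s=1$ this follows from $Q=\lambda_{i+1}\le\lambda_i=P$.

For $s\ge2$, the inequality \eqref{lat} holds at $(i,s-1)$, so $Q-\xi\le\lambda_i+N_i(s-2)$. At least $k_{s-1}-\sigma_{s-1}+\zeta$ entries $i$ have level $s-1$. Hence
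$$
Q-P\le\xi-(k_{s-1}-\sigma_{s-1})-\zeta.
$$
In particular $K\le\tau_s+\xi-1$. Since $\xi+e\le1$ by \eqref{id3}, the first claim follows. The constraints on block $s-1$ give $\xi\le k_{s-1}-\tau_s$, and the second claim follows.

By \eqref{range}, condition \eqref{viol} implies the upper bounds on $k$ in block $s$. So the allowed values are $k=\sigma_s+o_s+j$ with $0\le j\le t+e\varepsilon$, where $t=K-\sigma_s-o_s$.

\emph{The sum over a class.} By Lemma \ref{blocks}, up to a factor symmetric in $X,Y$, the sum $\sum_TM_{\lambda+\wt(T)}$ equals
$$
X^{P+1}Y^Q(1+Y)^{b_i}\cdot Y^{o_s}(1+X)^{g_s}\sum_{k,\varepsilon,\eta}X^{k-\sigma_s+\eta}Y^{\tau_s-k+\varepsilon}.
$$
Dividing by $(XY)^{P+1+o_s}$ leaves
$$
S=(1+Y)^{b_i}(1+X)^{g_s}\sum_{j,\varepsilon,\eta}X^{j+\eta}Y^{t-j+\varepsilon}.
$$

Suppose $e=0$. Then $l(i,s-1)=b_i$ by \eqref{id2}. Since $k\le K<\sigma_{s-1}$, the sum over $\eta$ gives $(1+X)^{b_i}$. The sum over $\varepsilon$ gives $(1+Y)^{g_s+u_s[j>0]}$. As in \eqref{blocksum},
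$$
S=\big((1+X)(1+Y)\big)^{b_i+g_s}(h_t+u_sXYh_{t-1}).
$$

Suppose $e=1$. Then $b_s=b_i=1$ and $\eta=0$, by \eqref{id1} and \eqref{id2}. The terms with $\varepsilon=0$ sum to $h_t$. The terms with $\varepsilon=1$ have $1-g_s\le j\le t+1$. They sum to $h_{t+1}$ if $g_s=1$, and to $Xh_t$ if $g_s=0$. In both cases
$$
S=(1+X)(1+Y)(h_t+g_sh_{t+1}).
$$
Thus $S$ is always symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lr}]
The polynomial $x^{n-i}(1+x)^{w(i-1)}$ has degree at most $n-1$ and lowest term $x^{n-i}$. So $D_\varnothing$ is the Vandermonde determinant.

In a $\varnothing$-lattice tableau every entry $i$ has level at least $i$, by induction on $i$. For the shape $\mu\sk\varnothing$, main entries $i$ lie in rows $\le i$ and extra entries $i$ lie in rows $\le i-1$. Since $l(i,i-1)=0$, there can be no extra entries. The only $\varnothing$-lattice tableau therefore has row $i$ filled with $i$'s. Proposition \ref{cancel} gives $G^{[m]}_\mu(x_1,\ldots,x_n)=D_\mu/D_\varnothing$, which is \eqref{bialt}.

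Now divide the identity of Proposition \ref{cancel} by $D_\varnothing$ and let $n$ grow. For finiteness, note that if $i>\ell(\lambda)$ and $i+1$ occurs in a $\lambda$-lattice tableau, then $i$ occurs at a smaller level. Levels are at most $\ell(\mu)+1$, so entries are at most $\ell(\lambda)+\ell(\mu)+1$.

Part (i) is the case $\kappa=\varnothing$. Part (ii) follows from the case $\lambda=\varnothing$ and \eqref{branch}.
\end{proof}

Conditions (D1) and (D2) for $G^{[m]}$ follow from \eqref{tri} and \eqref{branch}. This proves Theorem \ref{main1}, except for the inequivalence, which is shown in Section \ref{class}.

\section{Weights and rigidity}\label{rig}

Let $F$ be any deformation, and let $\{f_\lambda\}$ be the dual basis of $\Lambda$. Then $f_\lambda f_\mu=\sum_\nu d^\nu_{\lambda\mu}f_\nu$. By (D1), $f_\lambda-s_\lambda$ is a combination of the $s_\mu$ with $\mu\subsetneq\lambda$. Since $F_\varnothing=1$, the function $f_\lambda$ has no constant term for $\lambda\ne\varnothing$. In particular $f_{(1)}=s_1$.

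Write the operator $W:s_\lambda\mapsto f_\lambda$ as $1+W_1+W_2+\cdots$, where $W_p$ lowers degree by $p$. Call an operator \emph{increasing} if it maps each $s_\lambda$ into $I_\lambda$. Homogeneous components of an increasing operator are increasing. Condition (D2) says that $W^{-1}gW$ is increasing for every $g\in\Lambda$.

\begin{lemma}\label{weights}
The coefficient $\theta(x)$ of $s_{\lambda+x}$ in $F_\lambda$ depends only on $x$, and $\theta(0,0)=0$. Moreover
$$
a_\lambda:=d^\lambda_{\lambda,(1)}=\sum_{x\text{ addable}}\theta(x)-\sum_{x\text{ removable}}\theta(x).
$$
\end{lemma}

\begin{proof}
Denote the coefficient by $\theta(\lambda,x)$ and put $A=-W_1$. Then $As_\nu=\sum_x\theta(\nu-x,x)s_{\nu-x}$. The degree zero component of $W^{-1}s_1W$ is $As_1-s_1A$. It is increasing, hence diagonal.

If $x\ne y$ are addable to $\lambda$, its entry from $\lambda+x$ to $\lambda+y$ is $\theta(\lambda+y,x)-\theta(\lambda,x)$, which must vanish. Every partition to which $x$ is addable is reached from the smallest one by such steps, so $\theta(\lambda,x)$ depends only on $x$. The diagonal entries give the formula for $a_\lambda$. Finally $\theta(0,0)=0$ because $F_\varnothing=1$.
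\end{proof}

\begin{lemma}\label{square}
Let $o$ be a box, and put $y=o+(0,1)$, $z=o+(1,0)$, $p=o+(1,1)$. Then
$$
\big(\theta(p)-\theta(o)\big)\big(\theta(p)+\theta(o)-\theta(y)-\theta(z)\big)=0.
$$
\end{lemma}

\begin{proof}
The operators $W^{-1}s_1W=s_1+a$ and $W^{-1}p_2W=p_2+V_1+V_0$ commute. Here $a$ and $V_0$ are diagonal, and $V_1=Ap_2-p_2A$. Let $v(\lambda,x)$ be the entry of $V_1$ from $\lambda$ to $\lambda+x$. The degree one component of the commutator gives
\begin{equation}\label{exact}
V_0(\lambda+x)-V_0(\lambda)=v(\lambda,x)(a_{\lambda+x}-a_\lambda).
\end{equation}

Exactly one of the following holds: the right neighbor of $x$ is addable to $\lambda+x$, or the upper neighbor of $x$ is removable from $\lambda$. Call that neighbor $x^+$. Define $x^-$ in the same way from the lower and left neighbors. Multiplication by $p_2$ adds a horizontal domino with sign $+$ or a vertical domino with sign $-$. Hence
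$$
v(\lambda,x)=\theta(x^+)-\theta(x^-),\qquad a_{\lambda+x}-a_\lambda=\theta(x^+)+\theta(x^-)-2\theta(x).
$$
So the right side of \eqref{exact} is $(\theta(x^+)-\theta(x))^2-(\theta(x^-)-\theta(x))^2$.

Let $\lambda$ be the rectangle with last box $p$, with $p,y,z$ removed. Add $y$ and $z$ to $\lambda$ in the two possible orders. If $y$ comes first, then $y^-=o$ and $z^+=p$. If $z$ comes first, then $z^+=o$ and $y^-=p$. The boxes $y^+$ and $z^-$ do not depend on the order. By \eqref{exact},
$$
(\theta(p)-\theta(z))^2-(\theta(o)-\theta(y))^2=(\theta(o)-\theta(z))^2-(\theta(p)-\theta(y))^2,
$$
which is equivalent to the stated identity.
\end{proof}

\begin{lemma}\label{support}
Let $g\ne0$ be homogeneous of degree $N\ge1$, with $p_k^\perp g=0$ for $1\le k\le r$. Then the union of the diagrams in the Schur expansion of $g$ has at least $N+r$ boxes.
\end{lemma}

\begin{proof}
We use induction on $N$. The function $g$ is a polynomial in $p_{r+1},p_{r+2},\ldots$, so $N\ge r+1$. If both $(N)$ and $(1^N)$ occur in $g$, the union has at least $2N-1\ge N+r$ boxes.

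Otherwise we may assume, applying $\omega$ if necessary, that the longest first row in $g=\sum g_\lambda s_\lambda$ has length $j<N$. Then
$$
h_j^\perp g=\sum_{\lambda_1=j}g_\lambda s_{(\lambda_2,\lambda_3,\ldots)}
$$
satisfies the hypothesis in degree $N-j$. Apply induction and restore the first row.
\end{proof}

\begin{proposition}\label{unique}
Two deformations with the same weights differ by a substitution.
\end{proposition}

\begin{proof}
Let $W,W'$ be their operators. Suppose $W_j=W'_j$ for all $j<p$, where $p\ge2$, and put $B=W_p-W'_p$. For homogeneous $g$, the component of $W^{-1}gW-W'^{-1}gW'$ of degree $\deg g-p$ is $[g,B]$. So $[g,B]$ is increasing.

We first show that $B$ is a derivation. Let $\partial$ be the derivation that agrees with $B$ on the power sums, and put $C=B-\partial$. Each $[C,p_k]$ is increasing. Suppose $C\ne0$, and let $N$ be the least degree on which it is nonzero. Choose $\mu$ of size $N-p$ such that $g=C^*s_\mu\ne0$, where $C^*$ is the adjoint. For $|\lambda|=N-k$ we have
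$$
\langle p_k^\perp g,s_\lambda\rangle=\langle s_\mu,[C,p_k]s_\lambda\rangle.
$$
Hence all diagrams occurring in $p_k^\perp g$ lie inside $\mu$.

Take the least $k$ with $p_k^\perp g\ne0$. Since $Cp_N=0$, we have $k<N$. Lemma \ref{support}, applied to $p_k^\perp g$ with $r=k-1$, gives $|\mu|\ge N-1$. This contradicts $p\ge2$, so $B$ is a derivation.

Next, $Bs_\lambda$ involves only diagrams inside $\lambda$. So $Bh_k=0$ for $k<p$, and $Bh_k=c_kh_{k-p}$ for $k\ge p$, with $c_p=0$. For $j\ge p+1$, the coefficient of $s_{(j+1)}$ in
$$
Bs_{(j,p+1)}=B(h_jh_{p+1}-h_{j+1}h_p)
$$
is $c_j+c_{p+1}-c_{j+1}-c_p$, and it must vanish. Thus $c_k=(k-p)c_{p+1}$, and $B$ lies in a fixed one-dimensional space of derivations.

The substitution $x\mapsto x+\epsilon x^{p+1}$ fixes $W_1,\ldots,W_{p-1}$ and changes $W_p$ by $\epsilon$ times a nonzero operator. By the argument above, this operator spans that space. So a suitable $\epsilon$ makes $W_p=W'_p$. Repeat this for $p=2,3,\ldots$. The substitutions converge as formal power series.
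\end{proof}

\section{Classification of positive deformations}\label{class}

\subsection{Two families of structure constants}
Compare the subleading terms in $F_\lambda F_\mu$ and in $f_\lambda f_\mu$. This gives
\begin{align}
c^\nu_{\lambda\mu}&=\sum_x\theta(x)\big(\LR^\nu_{\lambda+x,\mu}+\LR^\nu_{\lambda,\mu+x}-\LR^{\nu-x}_{\lambda\mu}\big),&|\nu|&=|\lambda|+|\mu|+1,\label{c1}\\
d^\nu_{\lambda\mu}&=\sum_x\theta(x)\big(\LR^{\nu+x}_{\lambda\mu}-\LR^\nu_{\lambda-x,\mu}-\LR^\nu_{\lambda,\mu-x}\big),&|\nu|&=|\lambda|+|\mu|-1.\label{d1}
\end{align}
Terms indexed by shapes that are not partitions are zero.

\begin{lemma}\label{sub}
Let $p,p'$ be boxes. Let $R$ and $\mu+p'$ be the rectangles with last boxes $p+p'$ and $p'$, and let $\lambda$ be complementary to $\mu+p'$ in $R$. Then
$$
c^R_{\lambda\mu}=\theta(p)+\theta(p')-\theta(p+p').
$$
\end{lemma}

\begin{proof}
The number $\LR^R_{\sigma\tau}$ is $1$ for complementary $\sigma,\tau$ and $0$ otherwise. The complement of $\mu$ is $\lambda+p$. Also $\LR^{R-(p+p')}_{\lambda\mu}=\langle s_\lambda s_\mu s_1,s_R\rangle=1$. Now apply \eqref{c1}.
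\end{proof}

\begin{lemma}\label{conic}
Let $0\le r\le\min(i,i')$ and $j\ge0$. For suitable $\lambda,\mu,\nu$,
$$
d^\nu_{\lambda\mu}=\theta(r,j+1)+\theta(i+i'+1-r,\,j)-\theta(i,j)-\theta(i',j).
$$
The same holds with the two coordinates of every box exchanged.
\end{lemma}

\begin{proof}
Let $\lambda,\mu$ be the rectangles with last boxes $(i,j)$ and $(i',j)$. We use the formula for a product of two rectangular Schur functions \cite{okada}, in the case of equal widths:
$$
s_\lambda s_\mu=\sum_\eta s_{\nu(\eta)}.
$$
Here $\eta$ runs over the partitions inside the smaller rectangle. The shape $\nu(\eta)$ is obtained by stacking $\lambda$ on $\mu$, attaching $\eta$ to the right of the top rows, and deleting a copy of $\eta$, rotated by $180^\circ$, from the lower right corner.

Let $\nu=\nu(1^r)\cap\nu(1^{r+1})$. Exactly two terms of the product contain $\nu$. They are obtained from $\nu$ by adding the box $(r,j+1)$ or the box $(i+i'+1-r,j)$. So \eqref{d1} reads
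$$
d^\nu_{\lambda\mu}=\theta(r,j+1)+\theta(i+i'+1-r,j)-n\,\theta(i,j)-n'\theta(i',j)
$$
for integers $n,n'$ that do not depend on $F$. Applying the derivation $s_1^\perp$ to $s_\lambda s_\mu$ gives $n+n'=2$. This settles the case $i=i'$.

For the deformation $s_\lambda(x+x^2)$ the left side is zero, and $\theta$ is the content by \eqref{content}. This gives $ni+n'i'=i+i'$, so $n=n'=1$ if $i\ne i'$. The last assertion follows by transposing all the shapes.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
The first assertion is Proposition \ref{unique}. Let $F$ be positive. Then
$$
\gamma:=\theta(1,0)+\theta(0,1)=a_{(1)}\ge0.
$$
By \eqref{content}, a substitution can add any multiple of the content to $\theta$. After a substitution and a rescaling, we may assume $\theta(0,1)=0$ and $\theta(1,0)=\gamma\in\{0,1\}$. Put
$$
\delta(a,b)=\gamma a-\theta(a,b).
$$
Then $\delta$ vanishes at $(0,0)$, $(1,0)$ and $(0,1)$. Lemmas \ref{sub} and \ref{conic} give
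\begin{gather}
\delta(p+p')\ge\delta(p)+\delta(p'),\label{I1}\\
\delta(r,j+1)+\delta(i+i'+1-r,\,j)\le\gamma+\delta(i,j)+\delta(i',j)\qquad(0\le r\le i,i'),\label{I2}
\end{gather}
together with the transpose of \eqref{I2}. By \eqref{I1}, $\delta$ is nonnegative and weakly increasing in each coordinate.

If $\delta=0$, then $F$ has the weights of the Schur basis or of $G$, and Proposition \ref{unique} applies. Otherwise let $p=(m,m')$ be a minimal box with $\epsilon:=\delta(p)>0$. Then $m+m'\ge2$.

\emph{Step 1: $\gamma=\epsilon=1$.} If $m\ge1$, apply \eqref{I2} with $i=m-1$, $i'=r=0$ and $j=m'$. This gives $\epsilon\le\gamma$. If $m=0$, the transposed inequality gives the same bound. So $\gamma=1$ and $0<\epsilon\le1$.

If $m,m'\ge1$, Lemma \ref{square} gives $\epsilon(1-\epsilon)=0$, so $\epsilon=1$.

Suppose $m'=0$. Work modulo the ideal spanned by the $f_\nu$ with $\nu_1\ge2$. There
$$
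s_1f_{(1^k)}=f_{(1^{k+1})}+a_{(1^k)}f_{(1^k)}.
$$
By Lemma \ref{weights}, $a_{(1)}=1$ and $a_{(1^m)}=1-\epsilon$. So $f_{(1,1)}=s_1(s_1-1)$, and the coefficient of $f_{(1^m)}$ in $f_{(1,1)}f_{(1^m)}$ is $-\epsilon(1-\epsilon)$. Positivity forces $\epsilon=1$. The case $m=0$ is the same with rows in place of columns.

\emph{Step 2: the minimal box is unique.} By Step 1 and monotonicity, $\delta\ge1$ wherever $\delta>0$. Suppose there are two minimal boxes. Choose a pair $(m,m')$ and $(m_1,m_1')$ that are consecutive when the minimal boxes are ordered by row, so that $m<m_1$ and $m'>m_1'$. Then $\delta(m_1-1,m'-1)=0$. Now \eqref{I2} with $r=i=i'=m_1-1$ and $j=m'-1$ gives
$$
2\le\delta(m_1-1,m')+\delta(m_1,m'-1)\le1,
$$
a contradiction.

\emph{Step 3: the formula.} By \eqref{I1}, $\delta(a,b)\ge k$ whenever $(a,b)\ge k(m,m')$.

Suppose $m\ge1$. By Step 2, $\delta(a,b)=0$ for $a<m$. Taking $i'=m-1$ and $r=0$ in \eqref{I2} gives $\delta(i+m,j)\le1+\delta(i,j)$. Hence $\delta(a,b)\le\lfloor a/m\rfloor$. In the same way $\delta(a,b)\le\lfloor b/m'\rfloor$ if $m'\ge1$. These bounds give the stated weights.

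Finally, by Lemma \ref{sub}, the ratios $c^R_{\lambda\mu}/a_{(1)}$ determine all the differences $\delta(p+p')-\delta(p)-\delta(p')$, and hence $\delta$. These ratios are unchanged by equivalence, so the type is unique. \qed

\medskip
By \eqref{tri}, $G^{[m]}$ has weights $\theta(a,b)=a-\lfloor a/m\rfloor$. So $\gamma=0$ for $m=1$, the type is $(m,0)$ for $1<m<\infty$, and $\gamma=1$, $\delta=0$ for $m=\infty$. This completes the proof of Theorem \ref{main1}.

\subsection{Proof of Corollary \ref{cor}}
(i) By (D1), the shift property says that $c^\nu_{(1^n),\lambda}=[\nu=\lambda+(1^n)]$ whenever $\ell(\lambda),\ell(\nu)\le n$. It is therefore preserved by equivalence. It holds for $G^{[m]}$ by \eqref{bialt}.

Conversely, take $p=(0,1)$ in Lemma \ref{sub}. Then $\lambda$ is a full column of $R$, so the shift property gives $c^R_{\lambda\mu}=0$. Hence $\delta$ is constant along rows, which means that $\delta=0$ or $m'=0$. By Proposition \ref{unique}, $F$ is equivalent to some $G^{[m]}$.

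(ii) By Lemma \ref{sub}, $\theta$ is additive, so $\theta(a,b)=\beta a+\alpha b$ for some $\alpha,\beta$. The function $G^{(\alpha,\beta)}_\lambda$ is the bi-alternant \eqref{tri} with $\varphi_i=(1+\beta x)^{i-1}(1-\alpha x)^{-\lambda_i}$, so it has these weights. It is a deformation, since by \cite{yel} it arises from $t^{-|\lambda|}G_\lambda(tx)$ with $t=\alpha+\beta$ (read as $s_\lambda$ when $t=0$) by the substitution $x\mapsto x/(1-\alpha x)$. Apply Proposition \ref{unique}. \qed

\section{Concluding remarks, special cases}\label{final}

\subsection{Duality}
If $F$ is a positive deformation, so is $\{\omega F_{\lambda'}\}$. This operation transposes the weights, so it exchanges the types $(m,m')$ and $(m',m)$. In the series $G^{[m]}$, only $m=1$ and $m=\infty$ are equivalent to their conjugates. These two classes are the ones represented by the functions $G^{(\alpha,\beta)}_\lambda$ with $\alpha+\beta\ge0$.

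\subsection{The remaining types}
For the type $(m,m')$, with $\theta$ as in Theorem \ref{main2}, the natural candidate is
\begin{equation}\label{mixed}
\frac{\det\big[x_j^{\lambda_i+n-i}(1+x_j)^{\theta(i-1,\lambda_i)}\big]}{\prod_{i<j}(x_i-x_j)}.
\end{equation}
For $(m,m')=(1,1)$ the weights depend only on the content. This is the setting of Molev's dual Schur functions \cite{molev} with parameters taking two values, and of the circle-equivariant homology ring of Knutson and Lederer \cite{kl}. The argument of Section \ref{rule} uses weights that are constant along rows, and it does not apply when $mm'>0$.

\begin{problem}
Is \eqref{mixed} a positive deformation for all $m,m'\ge1$?
\end{problem}

By Theorem \ref{main2}, a positive answer would complete the list. It would also be interesting to find a geometric meaning for the structure constants of $G^{[m]}$ when $1<m<\infty$.

\end{document}
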